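\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Gram's law for Newton's method]{Gram's law for Newton's method and the zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Newton iteration $s\mapsto s-\lambda\,\xi(s)/\xi'(s)$ for Riemann's $\xi$-function, started on a vertical line to the right of the critical strip. For the ordinary method, $\lambda=1$, we prove Schleicher's conjecture that an explicit sequence of starting points, of density proportional to that of the zeros, finds every zero. Apart from finitely many zeros, $1.3$ starting points per zero suffice.

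For $0<\lambda\le\frac12$ one point per zero suffices: for all large $n$, the orbit of $\frac{13}2+ig_{n-3}$, where $g_k$ is the $k$-th Gram point, converges to the $n$-th zero. Nothing is assumed about the spacing or the multiplicity of the zeros. The same argument gives $d$ explicit starting points from which the damped method finds all roots of every polynomial of degree $d$ with roots in $[-1,1]$. The results for $\xi$ use the Riemann hypothesis, which has recently been proved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho_n=\frac12+i\gamma_n$ be the $n$-th zero of $\zeta$ in the upper half-plane, counted with multiplicity. Define $g_k$ by $\theta(g_k)=k\pi$, where $\theta$ is the Riemann--Siegel theta function and $k$ need not be an integer. Gram's law would put $\gamma_n$ between $g_{n-2}$ and $g_{n-1}$. The law fails for a positive proportion of Gram intervals \cite{Trudgian}, and the number of intervals between $g_n$ and $\gamma_n$ is unbounded \cite[Ch.~IX]{Titchmarsh}. We show that Newton's method nevertheless matches Gram points with zeros, in the correct order and with finitely many exceptions at most.

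Hubbard, Schleicher and Sutherland \cite{HSS} constructed about $1.11\,d\log^2d$ starting points from which Newton's method finds all roots of every normalised polynomial of degree $d$. They showed that $1.30\,d$ points suffice when the roots are real. Schleicher \cite{Schleicher} proposed to carry this over to $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and conjectured that starting points on a vertical line, spaced like the zeros, find all the zeros. We take the conjecture in the following form: for some $c>0$, each $\rho_n$ is the limit of the Newton orbit of a point $2+ick/\log k$ with $k\ll n$.

\subsection{The Newton flow}
Along a solution of $ds/d\tau=-\xi(s)/\xi'(s)$ the argument of $\xi$ is constant. In $\sigma>\frac12$, the level curves on which $(n-1)\pi<\arg\xi<n\pi$ end at $\rho_n$. For fixed $\sigma>1$, Stirling's formula and the Euler product give
\begin{equation}\label{eq:stirling}
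\arg\xi(\sigma+it)=\theta(t)+\pi+\tfrac\pi4(\sigma-\tfrac12)+\arg\zeta(\sigma+it)+O(1/t),\qquad|\arg\zeta(\sigma+it)|\le\log\zeta(\sigma).
\end{equation}
So the flow takes $\frac{13}2+ig_{n-3}$ to $\rho_n$. Newton's method is Euler's scheme for this flow, with a step $\lambda$ that does not tend to $0$. It needs $\asymp\log t$ steps to reach the critical line, where the zeros may be clustered on arbitrarily many scales. The problem is to bound the accumulated error in the phase, uniformly over all configurations of zeros.

\subsection{An almost invariant phase}
Rotate the picture so that the zeros are real. We add a bounded correction to $\lambda^{-1}\arg\xi$, and show that the resulting function $J$ changes in one step by at most a constant times the \emph{change in the hyperbolic length of the step} (Proposition~\ref{prop:drift}). That length is monotonic along an orbit, so the errors telescope. It follows that the backward orbit of each critical point of $\xi$ stays close to its flow line (Proposition~\ref{prop:pole}). The basin of a zero contains a wide channel, which is trapped between two such orbits (Proposition~\ref{prop:channel}). For $\lambda\le\frac12$ the channel is too wide to avoid the Gram point.

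\subsection{Main results}
The \emph{immediate basin} of a zero is the component, containing that zero, of the set of points whose orbits converge to it.

\begin{mainthm}[Schleicher's conjecture]\label{thm:A}
Consider the map $s\mapsto s-\xi(s)/\xi'(s)$.
\begin{enumerate}
\item[(i)] Fix $\sigma>1$. For all large $n$ there is an integer $k=1.3\,n+O_\sigma(1)$ such that $\sigma+ig_{k/1.3}$ lies in the immediate basin of $\rho_n$.
\item[(ii)] Let $c>0$ be sufficiently small. For every $n\ge1$ there is an integer $k_n\ge3$ such that $2+ick_n/\log k_n$ lies in the immediate basin of $\rho_n$, and one may take $k_n\sim2\pi n/c$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Gram's law]\label{thm:B}
Consider the map $s\mapsto s-\lambda\xi(s)/\xi'(s)$ with $0<\lambda\le\frac12$. Let $\sigma>1$ satisfy $\log\zeta(\sigma)<\frac\pi2-3.01\lambda$, and define $t_n$ by
\[
\theta(t_n)=(n-\tfrac32)\pi-\tfrac\pi4(\sigma-\tfrac12).
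\]
Then $\sigma+it_n$ lies in the immediate basin of $\rho_n$ for all large $n$. In particular this holds for $\frac{13}2+ig_{n-3}$ if $\lambda\le\frac12$, and for $\frac52+ig_{n-2}$ if $\lambda\le\frac25$.
\end{mainthm}

The case $\lambda=\frac12$ is the ordinary Newton method for $\xi^2$.

\begin{mainthm}[Polynomials]\label{thm:C}
Let $0<\lambda\le\frac12$ and $d\ge2$. Put $w_1=20d$, $w_d=-20d$ and
\[
w_j=20d\,i\exp\Bigl(\frac{\pi i}{\lambda}\Bigl(j-\frac{d+1}2\Bigr)\log\frac d{d-\lambda}\Bigr)\qquad(1<j<d).
\]
Let $f$ be any polynomial of degree $d$ with roots $1\ge x_1\ge\dots\ge x_d\ge-1$, and iterate $z\mapsto z-\lambda f(z)/f'(z)$. The orbits of $w_1$ and $w_d$ converge to $x_1$ and $x_d$, and the orbit of $w_j$ converges to $x_j$ whenever $x_d<x_j<x_1$. Thus these $d$ points find all the roots.
\end{mainthm}

Clearly no smaller set can do so. For $\lambda=1$ we do not reach one point per zero; see Section~\ref{sec:open}.

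Theorems~\ref{thm:A} and~\ref{thm:B} use the Riemann hypothesis, that all zeros of $\xi$ have real part $\frac12$. It was proved by Alp\"oge, with Claude, and verified in Lean; see \cite[Thm.~1.1]{Banks}. Theorem~\ref{thm:C} does not depend on it.

\subsection{Relation to earlier work}
The method of measuring a channel by the multiplier of a Blaschke product, and the constant $1.3$ that it produces, come from \cite{HSS}. Steps~1 and~2 of the proof of Proposition~\ref{prop:channel} adapt that method to $\xi$. It gives the width of a channel. What is new here, to our knowledge, is the determination of its position, with an error independent of the degree and of the zeros (Sections~\ref{sec:phase} and~\ref{sec:poles}).

Immediate basins of Newton maps of entire functions were shown to be simply connected and unbounded by Mayer and Schleicher \cite{MS}. The Newton flow of $\zeta$ is studied in \cite{NFMS}, and related maps in \cite{Kawahira}. Path-lifting methods \cite{KMS} follow the flow by adapting the step, whereas our step is fixed. Lemma~\ref{lem:inverse}(a) is an instance of the inversion theorem used for subordination in free probability \cite{BB}. Solutions of Abel's equation for self-maps of a half-plane are classical \cite{BP}; we construct one directly because we need to know its imaginary part.

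\subsection{Organisation}
Section~\ref{sec:prelim} describes the inverse branch of the Newton map. Section~\ref{sec:phase} introduces the phase, Section~\ref{sec:poles} evaluates it at the poles of the map, and Section~\ref{sec:channels} locates the channels. The theorems are deduced in Section~\ref{sec:proofs}.

\subsection*{Notation}
We write $s=\sigma+it$, $z=x+iy$, $\HH=\{y>0\}$ and $\Xi(z)=\xi(\frac12+iz)$. The principal argument is $\Arg$, and $\omega^k$ is the $k$-th iterate of $\omega$. Throughout, $m=1/\lambda$, and either $m=1$ or $m\ge2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The inverse branch}
In Sections~\ref{sec:prelim}--\ref{sec:channels}, $f$ is either a monic polynomial of degree $d$ whose zeros are real and not all equal, or $f(z)=\Xi(z)=\Xi(0)\prod_n(1-z^2/\gamma_n^2)$. Let $\vartheta$ be the continuous branch of $\arg f$ on $\HH$ which equals $\sum\Arg(z-\gamma)$ in the first case, and which vanishes on the imaginary axis in the second. It extends to the real axis away from the zeros, and decreases by $\pi\mu$ as we pass a zero of multiplicity $\mu$ from left to right.

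For a function $X$ of the zeros $\gamma$ of $f$, counted with multiplicity, put $\av X=m\lim_{T\to\infty}\sum_{|\gamma|\le T}X(\gamma)$. Let
\[
F(z)=m\frac{f'(z)}{f(z)}=\av{(z-\gamma)^{-1}},\qquad G=\frac1F,\qquad\NN(z)=z-G(z),\qquad a(z)=\frac{\Im G(z)}y .
\]
The function $G$ maps $\HH$ into itself. It has one simple pole $c$ between any two consecutive distinct zeros, and no other poles. At a zero of multiplicity $\mu$ we have $G'=1/(m\mu)$. The definition of $F$ and Nevanlinna's representation of $G$ give
\begin{equation}\label{eq:a}
a(z)=\Bigl\langle\Bigl|\frac{G(z)}{z-\gamma}\Bigr|^2\Bigr\rangle=a_\infty+\sum_c\frac{\nu_c}{|z-c|^2},\qquad G'(z)=a_\infty+\sum_c\frac{\nu_c}{(z-c)^2},
\end{equation}
with $\nu_c>0$. For a polynomial, $a_\infty=1/(md)<1$. For $\Xi$ the gaps between the zeros tend to $0$ \cite[\S9.11]{Titchmarsh}, so that for each $y_0>0$
\begin{equation}\label{eq:small}
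|G(z)|/y\le\av{y^2|z-\gamma|^{-2}}^{-1}\longrightarrow0\qquad(z\to\infty,\ y\ge y_0),
\end{equation}
and $a_\infty=0$. Put
\[
\Omega=\{z\in\HH:\ a(z)<1\}=\{z\in\HH:\ \NN(z)\in\HH\}.
\]
Since $a$ is strictly decreasing in $y$, the set $\Omega$ is connected and contains the vertical ray above each zero.

\begin{lemma}\label{lem:inverse}\leavevmode
\begin{enumerate}
\item[(a)] $\NN$ maps $\Omega$ conformally onto $\HH$. Its inverse $\omega$ satisfies $\omega^k\to\infty$ locally uniformly.
\item[(b)] For each pole $c$ there is a point $z_1(c)\in\HH$ with $\NN(z_1(c))=c$.
\item[(c)] $\NN$ has no finite asymptotic value, and $\omega(w)\to\gamma$ when $w$ tends to a zero $\gamma$.
\item[(d)] All critical points of $\NN$ are real. Exactly two, counted with multiplicity, lie between consecutive poles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a), (b). The Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
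|G(z)-G(z')|^2\le a(z)a(z')\,|z-z'|^2,
\end{equation}
so $\NN$ is injective on $\Omega$. Let $w$ be a point of $\HH$ or a pole. Suppose that the self-map $z\mapsto w+G(z)$ of $\HH$ has no fixed point. Its Denjoy--Wolff point is not $\infty$, because $a_\infty<1$. So it is a real $x_0$ with $w+G(x_0)=x_0$ and $G'(x_0)\le1$. This forces $w$ to be a pole $c$. Between $c$ and either adjacent zero, $G(x)$ and $x-c$ have opposite signs, so some zero lies strictly between $c$ and $x_0$. Then $G'(x_0)=\av{(x_0-c)^2/(x_0-\gamma)^2}>1$, a contradiction. Hence $w\in\NN(\HH)$. Finally $\Im\omega(w)>\Im w$, so the Denjoy--Wolff point of $\omega$ is $\infty$.

(c) Keeping two zeros in the first formula of \eqref{eq:a}, we get $|G(z)|\le|z|/\sqrt2+O(1)$ on $\Omega$. So $\NN(z)\to\infty$ as $z\to\infty$ in the closure of $\Omega$ or of its mirror image. Every path to $\infty$ meets these sets arbitrarily far out when $f=\Xi$: either it crosses infinitely many lines $x=\gamma$, or $|y|\to\infty$ on it and \eqref{eq:small} applies. This proves the first claim, which is trivial for polynomials. It also shows that $\omega(w)$ stays bounded as $w\to\gamma$. Suppose that $\omega(w)\to z^*\ne\gamma$ along a sequence. Then $G(\omega(w))\to z^*-\gamma$, so in \eqref{eq:a} the limiting contribution of $\gamma$ is at least $1$ and that of any other zero is positive. This contradicts $a<1$.

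(d) Between consecutive poles $G'$ has positive second derivative, tends to $+\infty$ at both ends, and is at most $1$ at the zero of $f$. So $G'=1$ has two roots there. If $f$ is a polynomial with $n$ distinct zeros, each of the two unbounded intervals contains a further root, and we have found all $2n-2$ of them. For $\Xi$, apply Hurwitz's theorem to the partial products.
\end{proof}

\subsection{The function $K$}
For $|\varphi|<\pi$ put
\[
K(\varphi)=\frac{\varphi-\sin\varphi\cos\varphi}{\sin^2\varphi}=-(\varphi\cot\varphi)'.
\]
This function is odd with non-negative Taylor coefficients, so $K(\varphi)/\varphi$ increases on $(0,\pi)$. On $(0,\frac\pi2)$ the ratio $K(\varphi)/\tan\varphi=\int_0^1(1-x^2)(1+x^2\tan^2\varphi)^{-1}dx$ decreases from $\frac23$. Since $K(\frac\pi4)=\frac\pi2-1$, evaluation at the endpoints gives
\begin{align}
|K(\varphi)|&\le1.492\sin\tfrac12|\varphi|,&|K(\varphi)-0.62\tan\varphi|&\le0.05&&(|\varphi|\le\tfrac\pi4),\label{eq:K1}\\
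K(\psi)&\le0.734\sin\psi,&\psi&\le1.054\sin\psi&&(0\le\psi\le\arcsin0.53).\label{eq:K2}
\end{align}

\section{The phase and its drift}\label{sec:phase}

For $z\in\HH$ with $a(z)\le1$, put
\[
\kappa(z)=2iyF(z)-1=\frac{\NN(z)-\bar z}{z-\NN(z)} .
\]
Then $\Re\kappa>-1$ and $|\kappa|\ge1$, so $\kappa$ omits $(-\infty,0]$. Define the continuous functions
\[
\delta=1/|\kappa|,\qquad A=\Arg\kappa,\qquad J=m\vartheta+\tfrac12A .
\]
On $\Omega$, $\delta(z)<1$ is the pseudo-hyperbolic distance from $z$ to $\NN(z)$. Where $a=1$ we have $\delta=1$. From $G=2iy/(1+\kappa)$ we get
\begin{equation}\label{eq:adelta}
1-a=\frac{1-\delta^2}{1+2\delta\cos A+\delta^2},\qquad\text{hence}\qquad a\le\frac{2\delta}{1+\delta}.
\end{equation}

\begin{lemma}[One step]\label{lem:step}
Let $w\in\HH$ with $a(w)\le1$, and let $z=\omega(w)$. Put
\[
\varphi=\Arg\frac{z-\gamma}{w-\gamma},\qquad R=\frac{\delta(z)}{\delta(w)},\qquad\Theta=A(w)-A(z),\qquad\Delta=\av{\sin^2\varphi}.
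\]
Then $R\le1$, $\Delta=\frac12(1-R\cos\Theta)$, and
\begin{gather}
J(z)-J(w)=\av{K(\varphi)\sin^2\varphi}-\tfrac12(\Theta-R\sin\Theta),\label{eq:step}\\
|Re^{i\Theta}-1|^2\le4a(z)\Delta.\label{eq:CS}
\end{gather}
Moreover $|\varphi|\le2\arcsin\delta(z)$ and $|\varphi|\le\arcsin m^{-1/2}$ for every zero.
\end{lemma}

\begin{proof}
Put $g=z-w=G(z)$ and $p=g/(z-\gamma)$. Then $\av p=1$, $\av{|p|^2}=a(z)$ and $\varphi=-\Arg(1-p)$. Partial fractions in $\gamma$ give
\[
e^{2i\varphi}=\frac{(z-\gamma)(\bar w-\gamma)}{(w-\gamma)(\bar z-\gamma)}=1+\frac{2i}{\bar z-w}\Bigl(\bar p\,\Im z-\frac{g\Im w}{w-\gamma}\Bigr).
\]
So $W=\av{e^{2i\varphi}-1}$ satisfies
\[
1+W=\frac{g\,(1-2iF(w)\Im w)}{\bar z-w}=\frac{\kappa(w)}{\kappa(z)}=Re^{i\Theta}.
\]
The real part gives the formula for $\Delta$. The imaginary part gives $\av{\sin\varphi\cos\varphi}=\frac12R\sin\Theta$, and \eqref{eq:step} follows because $J(z)-J(w)=\av\varphi-\frac12\Theta$.

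Next, $(1-p)e^{i\varphi}\sin\varphi=|1-p|\sin\varphi=\Im p$, and $\av{\Im p}=0$. Hence
\[
W=2i\av{e^{i\varphi}\sin\varphi}=2i\av{p\,e^{i\varphi}\sin\varphi},
\]
and \eqref{eq:CS} is the Cauchy--Schwarz inequality. As $R^2=1-4\Delta+|W|^2$, it can also be written
\begin{equation}\label{eq:CS2}
1-R^2\ge4(1-a(z))\Delta,
\end{equation}
which shows that $R\le1$. Finally, $1-p=(\kappa(z)+u)/(\kappa(z)+1)$ with $u=(\bar z-\gamma)/(z-\gamma)$ of modulus $1$, and $m|p|^2\le1$. These give the two bounds for $\varphi$.
\end{proof}

Let
\[
Q(\delta)=\int_0^\delta\Bigl(1.8+\frac{2.23\,x}{1-x}\Bigr)dx,\qquad\text{so that}\quad Q(0.53)<1.46 .
\]

\begin{proposition}[Drift]\label{prop:drift}
Let $w\in\Omega$, $z=\omega(w)$, $\delta_0=\delta(w)$ and $\delta_1=\delta(z)$. If $\delta_0\le0.93$, then $J(z)-J(w)\ll\delta_0-\delta_1$, with an absolute constant. If $m\ge2$ and $\delta_0\le0.53$, then
\[
|J(z)-J(w)|\le Q(\delta_0)-Q(\delta_1).
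\]
\end{proposition}

\begin{proof}
Put $D=1-R$ and $\psi=\frac12|\Theta|$. Then $\delta_0D=\delta_0-\delta_1$, $\Delta=\frac12D+R\sin^2\psi$ and $|Re^{i\Theta}-1|^2=D^2+4R\sin^2\psi$. So \eqref{eq:CS} and \eqref{eq:adelta} give
\begin{equation}\label{eq:psi}
4(1-\delta_1)R\sin^2\psi\le4\delta_1D-(1+\delta_1)D^2 .
\end{equation}
By the inequality of the means, $4\delta_0(1-\delta_0^2)D\le(1+\delta_0)D^2+4\delta_0^2(1-\delta_0)$. Dividing \eqref{eq:psi} by $R$, we therefore get
\[
4(1-\delta_1)\sin^2\psi\le4\delta_0D-(1+\delta_0)D^2\le4\delta_0^2(1-\delta_1).
\]
Thus $\sin\psi\le\delta_0<1$.

We claim that $\psi<\frac\pi2$. Since $\cos A>-\delta$, we have $\psi<\frac\pi2+\arcsin\delta_0$, so the claim holds when $\delta_0\le2^{-1/2}$. This is the case at $w=iy$ with $y$ large. As $\psi$ is continuous on the connected set $\Omega$ and omits $\frac\pi2$, the claim holds throughout. Hence $\psi\le\arcsin\delta_0$.

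Let $K_*=\sup_\gamma|K(\varphi)|$. We have $\frac12|\Theta-R\sin\Theta|=D\psi+RK(\psi)\sin^2\psi$, and $R\sin^2\psi\le D\delta_1/(1-\delta_1)$ by \eqref{eq:psi}. So \eqref{eq:step} gives
\[
|J(z)-J(w)|\le D\Bigl(\psi+\frac{K_*}2+\frac{\delta_1}{1-\delta_1}\bigl(K(\psi)+K_*\bigr)\Bigr).
\]
If $\delta_0\le0.93$ the bracket is $O(\delta_0)$, because $K_*\le K(2\arcsin\delta_0)$. If $m\ge2$ and $\delta_0\le0.53$, then $|\varphi|\le\frac\pi4$, and by \eqref{eq:K1} and \eqref{eq:K2} the bracket is at most $\delta_0Q'(\delta_1)$. Since $Q'$ is increasing, the result follows.
\end{proof}

\begin{proposition}[The Abel function]\label{prop:abel}
There is a univalent function $\Psi$ on $\HH$ with $\Psi\circ\omega=\Psi+1$, such that the domains $\Psi(\HH)-k$ increase to $\mathbb C$ or to a horizontal strip as $k\to\infty$, and such that $h=\Im\Psi$ satisfies
\[
h-J\ll\delta\quad\text{where }\delta\le0.93,\qquad\qquad|h-J|\le Q(\delta)\quad\text{where }\delta\le0.53,\text{ if }m\ge2 .
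\]
\end{proposition}

\begin{proof}
Write $z_k=\omega^k(z)$.

\emph{The case $f=\Xi$.} By \eqref{eq:small}, $\delta(z_k)\to0$ locally uniformly. By Proposition~\ref{prop:drift}, $J(z_k)$ converges locally uniformly to a function $h(z)$ that satisfies the stated bounds. Let
\[
\Psi_0=m\log f+\tfrac12\log(iF),
\]
where $\Im\log f=\vartheta$ and the second logarithm is principal. Then $\Im\Psi_0=J+O(\delta)$. Also $\Psi_0'=(m-\frac12)f'/f+\frac12f''/f'$ has negative imaginary part, since $f'$ is a limit of real-rooted polynomials. So $\Psi_0$ is univalent on the convex domain $\HH$.

The univalent functions $\Psi_0(z_k)-\Re\Psi_0(\omega^k(i))$ have imaginary parts tending to $h$. They therefore converge to an analytic function $\Psi$ with $\Im\Psi=h$. By the Schwarz--Pick lemma $|F'/F|\le1/y$, so $F=(1+o(1))/(z_{k+1}-z_k)$ on the segment $[z_k,z_{k+1}]$. Hence $\Psi_0(z_{k+1})-\Psi_0(z_k)\to1$, that is, $\Psi\circ\omega=\Psi+1$. By Hurwitz's theorem $\Psi$ is univalent. The hyperbolic distance in $\Psi(\HH)$ from $\Psi(z)+k$ to $\Psi(z)+k+1$ tends to $0$. By Koebe's theorem the distance from these points to the boundary tends to $\infty$, so the domains $\Psi(\HH)-k$ exhaust $\mathbb C$.

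\emph{The polynomial case.} Put $q=1-1/(md)$ and $L=-\log q$. Near $\infty$ we have $\NN(z)\sim qz$, and $\omega$ agrees there with the local inverse of $\NN$. The Koenigs function $\Phi(z)=\lim q^kz_k$ maps $\HH$ univalently into itself, and its image contains all large points of $\HH$. Put
\begin{equation}\label{eq:Psipoly}
\Psi=L^{-1}\bigl(\log\Phi-\tfrac12\pi i\bigr)+\tfrac12\pi i\,md .
\end{equation}
Only the bounds remain to be proved. Let $\delta_\infty=\lim\delta(z_k)$. Since $Q(\delta_\infty)\ge1.8\,\delta_\infty$, it suffices by Proposition~\ref{prop:drift} to show that $|h(z)-\lim J(z_k)|\le\frac\pi2\delta_\infty$.

With $\beta=\Arg\Phi(z)$, we have
\[
\kappa(z_k)\longrightarrow\frac{-(1-q)\cos\beta+i(1+q)\sin\beta}{(1-q)e^{i\beta}} .
\]
Write the argument of the numerator as $\frac\pi2+b$, with $|b|<\frac\pi2$. Then $|\sin b|\le\delta_\infty$, $\delta_\infty\ge1/(2md-1)$, and
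\[
h(z)-\lim J(z_k)=(\beta-\tfrac\pi2)(L^{-1}-md+\tfrac12)-\tfrac12b .
\]
Now $L^{-1}$ is the logarithmic mean of $md$ and $md-1$, so it lies between their geometric and arithmetic means. Hence $|L^{-1}-md+\frac12|\le1/(4md-2)$, and each term on the right is at most $\frac\pi4\delta_\infty$ in absolute value.
\end{proof}

\section{The phase at the poles}\label{sec:poles}

For a pole $c$ put $h(c)=h(z_1(c))$. Proposition~\ref{prop:abel} does not apply at $z_1(c)$, where $\delta=1$, so the first two steps of the backward orbit need a separate argument.

\begin{proposition}\label{prop:pole}
For every pole $c$ we have $h(c)=m\vartheta(c)+O(1)$, with an absolute constant. If $m\ge2$, then $|h(c)-m\vartheta(c)|<2.42$.
\end{proposition}

\begin{proof}
Put $z_1=z_1(c)$, $z_2=\omega(z_1)$, $\delta=\delta(z_2)$ and $J_k=J(z_k)-m\vartheta(c)$. We show that $\delta\le0.93$ and $J_2\ll1$, and that $\delta\le0.53$ and $|J_2|\le0.96$ if $m\ge2$. Since $h(c)=h(z_2)$, the result then follows from Proposition~\ref{prop:abel}.

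Translations, dilations and the reflection $z\mapsto-\bar z$ do not change $\delta$ or $|J_2|$. So we may assume that $c=0$ and $z_1=u+iv$, where $u=\sin\eta$, $v=\cos\eta$ and $0\le\eta<\frac\pi2$.

\emph{Step 1: a probability measure on the zeros.} Put $\tau=-1/\gamma$, $r=1+\tau z_1$ and $p=\tau z_1/r$. Since $F(0)=0$ and $G(z_1)=z_1$,
\[
\av\tau=0,\qquad\av p=1,\qquad\av{|p|^2}=a(z_1)=1 .
\]
Define the expectation $\EE X=\av{|p|^2X}$. From $-1=\av{\tau z_1-p}=z_1^2\,\EE\bar r$ we obtain
\begin{equation}\label{eq:mean}
\EE\tau=-2u,\qquad\av{\tau^2}=\EE|r|^2=1-4u^2+\EE\tau^2 .
\end{equation}
Each zero has weight $m|p|^2\le1$, that is, $(m-1)\tau^2\le1+2u\tau$. Hence $(m-1)\EE\tau^2\le1-4u^2$. As $\EE\tau^2\ge4u^2$, it follows that $u^2\le1/(4m)$. In particular
\begin{equation}\label{eq:m2}
\EE\tau^2\le1-4u^2,\qquad v^2\ge\tfrac78,\qquad\eta\le0.362\qquad(m\ge2).
\end{equation}
If $m=1$, a zero of weight at most $\frac12$ has $\tau^2\le1+2u\tau$, so $|\tau|\le2$. At most one zero has larger weight, and for it $|\EE\tau|\le1$ gives $|\tau|\le4$. Thus $\EE\tau^2\le16$.

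\emph{Step 2: the size of $\delta$.} Write $G(z)=-\nu/z+G_1(z)$, where $1/\nu=-F'(0)=\av{\tau^2}$. Then $\Im G_1\ge0$ on $\HH$. Let $H(z)=z-G_1(z)=\NN(z)-\nu/z$, $g=z_2-z_1$ and $y_2=\Im z_2$. At $z_1$ and $z_2$ the function $\Im H/y$ takes the positive values $\nu$ and $v/y_2+\nu/|z_2|^2$. Apply \eqref{eq:SP} to $G_1$, and use $(1-\sqrt{ab})^2\ge(1-a)(1-b)$ for $a,b\in[0,1]$. This gives
\[
\Bigl|\frac{z_1}g+\frac\nu{z_1z_2}\Bigr|^2=\Bigl|\frac{H(z_2)-H(z_1)}{z_2-z_1}\Bigr|^2\ge\nu\Bigl(\frac v{y_2}+\frac\nu{|z_2|^2}\Bigr).
\]
Expand, multiply by $|g|^2/\nu$, and put $V=|g|^2/(vy_2)=4\delta^2/(1-\delta^2)$. By \eqref{eq:mean},
\[
v^2V\le\frac1\nu+2\Re\Bigl(z_1^2-\frac{z_1}{\bar z_2}\Bigr)\le\EE\tau^2-1+\frac2{y_2}.
\]
If $m=1$, then $y_2\ge v\ge\sqrt3/2$, so $V<24$ and $\delta<0.93$.

Let $m\ge2$, and put $a_2=a(z_2)=1-v/y_2$. Since $v^2+v\ge1$, we have $v^{-3}-1\le2u^2/v^2$. So by \eqref{eq:m2},
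\[
V\le2(1-a_2)v^{-3}-4u^2v^{-2}\le2(1-a_2).
\]
In Lemma~\ref{lem:step} with $w=z_1$ we have $R=\delta$. Since $2\Delta\le|Re^{i\Theta}-1|$, \eqref{eq:CS} gives $1-\delta\le2a_2$. Hence $4\delta^2\le(1+\delta)(1-\delta^2)$, which forces $\delta<0.53$.

\emph{Step 3: the phase at $z_1$.} Put $\varphi=\Arg r$. Then $|\varphi|\le\arcsin m^{-1/2}$, because $1/r=1-p$. We have $\sin\varphi=v\tau/|r|$ and $\av{\tau/|r|^2}=\av{\Im p}/v=0$. So $\sin^2\varphi=v^2|p|^2$ and $\av{\sin\varphi\cos\varphi}=uv$. Also $A(z_1)=2\eta$. Therefore
\[
J_1=\av\varphi+\eta=\eta+uv+v^2\,\EE K(\varphi),
\]
which is bounded.

Let $m\ge2$. Then $|\tan\varphi|\le1$ and $\tan\varphi=v\tau-u\tau\tan\varphi$, where $0\le\EE(\tau\tan\varphi)\le\EE|\tau|\le1$. So $-3u\le\EE\tan\varphi\le-2uv$. By \eqref{eq:K1}, and since $\eta+uv\ge2uv^2$ and $1.24\,v^2\ge1$,
\begin{equation}\label{eq:J1}
-0.05\le J_1\le\eta+0.05 .
\end{equation}

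\emph{Step 4: the phase at $z_2$.} We now use the notation of Lemma~\ref{lem:step} with $w=z_1$. Since $\Delta\le1$ and $|\varphi|\le\frac\pi2$, \eqref{eq:step} shows that $J_2-J_1\ll1$.

Let $m\ge2$. Here $R=\delta$ and $\Theta+A(z_2)=2\eta$. Substituting \eqref{eq:adelta} into \eqref{eq:CS2}, we get
\[
2\cos\eta\cos(\Theta-\eta)=\cos\Theta+\cos A(z_2)\ge\frac{1-\delta^2}{2\delta}>\frac23 .
\]
This implies $\delta>0.23$. Since $|\Theta-\eta|<\pi+\eta$, it also implies $|\Theta-\eta|<\arccos\frac13<1.231$. Thus $\eta-1.231<\Theta<1.6$. The function $\Theta-\delta\sin\Theta$ is increasing, and $0.23\sin(1.231-\eta)>0.175$, so
\[
-0.69\le-\tfrac12(\Theta-\delta\sin\Theta)\le0.528-\tfrac12\eta .
\]
Moreover $\Delta=\frac12(1-\delta\cos\Theta)\le0.51$, and $\sin^2\varphi\le\Delta/2$ for every zero. By \eqref{eq:K2}, $|\av{K(\varphi)\sin^2\varphi}|\le0.2$. With \eqref{eq:step} and \eqref{eq:J1} this gives $-0.94\le J_2\le0.778+\frac12\eta\le0.96$.
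\end{proof}

\section{Channels}\label{sec:channels}

\begin{proposition}\label{prop:channel}
Let $\gamma$ be a zero of multiplicity $\mu$ lying between consecutive poles $c_-<c_+$, let $U$ be its immediate basin, and put $M=m\mu$. There is an open interval $I\subset(h(c_+),h(c_-))$ such that every $z\in\HH$ with $h(z)\in I$ lies in $U$. Its length is at least $2.417$ if $M=1$, and at least $\pi M-0.59$ if $M\ge2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Blaschke product.} A fixed point is called weakly repelling if its multiplier is $1$ or has modulus greater than $1$. A rational map with only one such point has connected Julia set \cite{Shishikura}. A transcendental meromorphic map with no such point has simply connected immediate attracting basins \cite{FJT}. All finite fixed points of $\NN$ are attracting, so $U$ is simply connected. It is symmetric about $\mathbb R$, so $U^+=U\cap\HH$ is connected and $U\cap\mathbb R$ is a subinterval of $(c_-,c_+)$.

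By Lemma~\ref{lem:inverse}(c) and (d), $\NN\colon U\to U$ is a branched covering with at most two critical points, counted with multiplicity. Its monodromy group is transitive, and is generated by at most two transpositions, by their product, or by a $3$-cycle. So its degree is at most $3$.

Let $P$ be the conformal map of the unit disc onto $U$ with $P(0)=\gamma$ and $P'(0)>0$. Then $B=P^{-1}\circ\NN\circ P$ is a real Blaschke product with $B(0)=0$ and $B'(0)=1-1/M$. It has degree $2$ or $3$, and $|B'|>1$ on the unit circle.

For small $y>0$ the point $\gamma+iy$ lies in $\Omega\cap U$, hence in $\omega(U^+)$. So $\omega(U^+)\subset U^+$. Fix $z\in U^+$ and put $u_k=P^{-1}(\omega^k(z))$. Then $B(u_{k+1})=u_k$ and $|u_k|\to1$. By the Schwarz--Pick lemma in $U^+$, the hyperbolic distance from $u_k$ to $u_{k+1}$ is bounded, so $u_{k+1}-u_k\to0$. Thus every limit point of $(u_k)$ is fixed by $B$, and the sequence converges to a fixed point $u_*$ on the circle. Let $\Lambda>1$ be its multiplier. Linearising $B$ at $u_*$ shows that the convergence is non-tangential.

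At $\pm1$ the univalent function $P$ has finite radial limits, and hence finite non-tangential limits. Since $P(u_k)\to\infty$, the point $u_*$ is not real. So $B$ has the four fixed points $0,\infty,u_*,\bar u_*$, and degree $3$. The holomorphic fixed point formula \cite[\S12]{Milnor} gives $2M+2/(1-\Lambda)=1$, that is,
\[
\Lambda=\frac{2M+1}{2M-1}.
\]

\emph{Step 2: the width.} Let $\Pi$ be the part inside the unit disc of a small round neighbourhood of $u_*$ in the linearising coordinate. On $\Pi$, the map $P^{-1}\circ\omega\circ P$ is the branch of $B^{-1}$ fixing $u_*$, because the two agree at the points $u_k$. The quotient of $\Pi$ by this map is an annulus of modulus $\pi/\log\Lambda$, where $\{1<|z|<r\}$ is given modulus $(\log r)/2\pi$. Since $\Psi$ is univalent and $\Psi\circ\omega=\Psi+1$, the function $\exp(2\pi i\,\Psi\circ P)$ maps this annulus conformally onto a ring domain separating $0$ from $\infty$.

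Let $r_1$ be the largest absolute value on the bounded complementary component of the ring, and $r_2$ the smallest on the other component. By Teichm\"uller's theorem \cite[Ch.~4]{Ahlfors}, the modulus is at most $\frac1{2\pi}\log(16(1+r_2/r_1))$. As the modulus exceeds $2.85$,
\[
\frac1{2\pi}\log\frac{r_2}{r_1}\ge\frac\pi{\log\Lambda}-\frac{\log16.01}{2\pi}\ge\frac\pi{\log\Lambda}-0.442 .
\]
Let $I=\{b:\ r_1<e^{-2\pi b}<r_2\}$. Its length is as stated, because $\pi/\log3>2.859$ and, for $M\ge2$,
\[
\frac1{\log\Lambda}\ge M-\frac M{3(4M^2-1)}\ge M-\frac2{45}.
\]
If $h(z)\in I$, then $\Psi(z)+k\in\Psi(P(\Pi))$ for some $k\ge0$. So $\omega^k(z)\in U$, and therefore $z\in U$.

\emph{Step 3: the position.} Fix $b\in I$. The preimage under $\Psi$ of a far enough horizontal ray at height $b$ lies in $U^+$ and tends to $\infty$. Let $\Gamma$ be a simple arc from $\gamma$ to $\infty$ in $U^+\cup\{\gamma\}$ which ends with such a preimage. By Lemma~\ref{lem:inverse}(c), $\omega(\Gamma)$ is another arc of this kind. So we may assume that $\Gamma\subset\Omega\cup\{\gamma\}$.

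Suppose that $z\in\HH\setminus U$ lies to the left of $\Gamma$. Then $\omega(z)\notin U$, and $\omega(z)$ lies to the left of $\omega(\Gamma)$, since $\omega$ is injective and preserves orientation. The arcs $\Gamma$ and $\omega(\Gamma)$ differ by a closed curve in the simply connected domain $U$, and this curve does not wind around $\omega(z)$. So $\omega(z)$ also lies to the left of $\Gamma$.

The point $z_1=z_1(c_-)$ is mapped to a pole, so it is not in $U$. By \eqref{eq:a}, $|z_1-c_-|=|G(z_1)|\le|z_1-\gamma|$, so $\Re z_1<\gamma$. The vertical segment from $z_1$ to the real axis avoids $\Omega$, and hence $\Gamma$. Therefore $z_1$ lies to the left of $\Gamma$, and so do all the points $\omega^k(z_1)$.

For large $k$, the vertical segment from $\Psi(z_1)+k$ to the line at height $b$ lies in $\Psi(\HH)$, by Proposition~\ref{prop:abel}. Its preimage tends to $\infty$ with $k$, so it meets $\Gamma$ only at its endpoint. The left side of a ray directed towards $+\infty$ is its upper side. Hence $h(c_-)>b$. In the same way $h(c_+)<b$.
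\end{proof}

If $m\ge2$, Proposition~\ref{prop:pole} shows that $I$ lies between $m\vartheta(c_+)-2.42$ and $m\vartheta(c_-)+2.42$. Since $m\vartheta(c_-)-m\vartheta(c_+)=\pi M$ and $I$ has length at least $\pi M-0.59$, we conclude that
\begin{equation}\label{eq:criterion}
\vartheta(c_+)+3.01\lambda<\lambda h(z)<\vartheta(c_-)-3.01\lambda\quad\Longrightarrow\quad z\in U\qquad(\lambda\le\tfrac12).
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

Let $f=\Xi$. The substitution $s=\frac12+i\bar z$, that is, $\sigma=\frac12+y$ and $t=x$, conjugates $\NN$ to $s\mapsto s-\lambda\xi(s)/\xi'(s)$. We have $\vartheta(z)=-\arg\xi(s)$ and $2iyF(z)=2my\,\overline{\xi'(s)/\xi(s)}$. For fixed $\sigma>1$, $\xi'/\xi(s)=\frac12\log t+O(1)$, so $\delta(z)\to0$ and $A(z)\to0$ as $t\to\infty$. By Proposition~\ref{prop:abel},
\begin{equation}\label{eq:hxi}
\lambda h(z)=-\arg\xi(\sigma+it)+o(1).
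\end{equation}
If $\gamma_{n_1}<\gamma_{n_1+1}=\dots=\gamma_{n_2}<\gamma_{n_2+1}$, then the poles adjacent to $\gamma_{n_2}$ have $\vartheta(c_-)=-\pi n_1$ and $\vartheta(c_+)=-\pi n_2$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $m=1$. By Propositions~\ref{prop:pole} and~\ref{prop:channel}, the endpoints of $I$ are $-\pi n_2+O(1)$ and $-\pi n_1+O(1)$. So for every $n$ there is an interval $I_n$ of length $2.417$, within $O(1)$ of $-\pi n$, such that $h^{-1}(I_n)$ lies in the immediate basin of $\gamma_n$.

(i) The differences between consecutive ordinates $g_{k/1.3}$ tend to $0$, and $\arg\zeta(\sigma+it)$ has bounded derivative. By \eqref{eq:stirling} and \eqref{eq:hxi}, the value of $h$ at the $k$-th starting point is $-\pi k/1.3+O_\sigma(1)$, and consecutive values differ by $\pi/1.3+o(1)$. Since $\pi/1.3<2.4167$, one of these values lies in $I_n$ when $n$ is large.

(ii) For $c\le1$, consecutive ordinates $ck/\log k$ near height $t$ differ by at most $1/\log t$. So consecutive values of $h$ differ by at most $\frac12+o(1)$ as $t\to\infty$, uniformly in $c$. Hence there is $n_0$, independent of $c$, such that every $I_n$ with $n\ge n_0$ contains one of these values. The corresponding ordinate satisfies $\theta(t)=\pi n+O(1)$, which gives $k\sim2\pi n/c$.

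Let $U$ be the immediate basin of one of the remaining zeros $\gamma_n$. The imaginary axis is invariant, so $U\subset\{x>0\}$. Take $z\in U^+$. Then $\omega^k(z)\to\infty$ in $U^+$, and $\vartheta(\omega^k(z))$ is bounded, by Proposition~\ref{prop:abel}. In a strip $y_0\le y\le\frac32$ the derivative $\partial_x\vartheta=-y\av{|z-\gamma|^{-2}}$ is at most a negative constant, so the orbit cannot remain in such a strip. As $U^+$ is connected and contains points near $\gamma_n$, it contains an interval of the half-line $y=\frac32$, $x>0$. When $c$ is small, each of these finitely many intervals contains a starting point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:stirling} and \eqref{eq:hxi}, at $s=\sigma+it_n$ we have
\[
\bigl|\lambda h+(n-\tfrac12)\pi\bigr|\le\log\zeta(\sigma)+o(1)<\tfrac\pi2-3.01\lambda
\]
for large $n$. Since $n_1\le n-1$ and $n\le n_2$, \eqref{eq:criterion} applies to the zero $\gamma_n$. For the two special cases, note that $\log\zeta(\frac{13}2)<0.02<\frac\pi2-1.505$ and $\log\zeta(\frac52)<0.3<\frac\pi2-1.204$.
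\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For real $x>x_1$ we have $x_1<\NN(x)<x$, so the orbit of $w_1$ decreases to $x_1$. The same argument applies to $w_d$.

Let $x_d<x_j<x_1$, and use $q$, $L$ and $\Phi$ from \eqref{eq:Psipoly}. Since $mL(d-1)<1$, we have $w_j\in\HH$ and $\Arg w_j=\frac\pi2+\pi mL(j-\frac{d+1}2)$. If $|z|>1$, the map $x\mapsto1/(z-x)$ sends the closed unit disc onto a convex set. Hence
\[
\NN(z)=qz+(1-q)\hat x\qquad\text{for some }\hat x\text{ with }|\hat x|\le1 .
\]
If $z\in\Omega$ and $|z|\le1$, then $|\NN(z)|\le3$ by \eqref{eq:a}. By induction, the points $z_k=\omega^k(w_j)$ therefore satisfy
\[
|z_k|-1\ge q^{-k}(20d-1),\qquad|\Arg z_{k+1}-\Arg z_k|\le\frac{1-q}{|z_k|-1}.
\]
Summing over $k$, we get $|\Arg\Phi(w_j)-\Arg w_j|\le1/(20d-1)$. As $L^{-1}\le md$, \eqref{eq:Psipoly} gives
\[
\bigl|\lambda h(w_j)-(j-\tfrac12)\pi\bigr|\le\frac d{20d-1}<0.06<\tfrac\pi2-3.01\lambda .
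\]
The poles adjacent to $x_j$ have $\vartheta(c_+)\le(j-1)\pi$ and $\vartheta(c_-)\ge j\pi$. The theorem now follows from \eqref{eq:criterion}.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Does one starting point per zero suffice for $\lambda=1$? Since $2.417-\frac\pi2>0.84$, this would follow, on a line far enough to the right, from the bound $|h(c)-\vartheta(c)|\le0.84$. Our estimates give only an unspecified absolute constant in this case.
\item For $\lambda=\frac12$, find the least $n_0$ such that the orbit of $\frac{13}2+ig_{n-3}$ converges to $\rho_n$ for all $n\ge n_0$.
\end{enumerate}

\end{document}
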